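# A short proof of linear bounds for proper orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Mohar and Wu proved that planar graphs have proper orientation number at most 14, and that every $r$-colourable graph $G$ has proper orientation number at most $\frac12\operatorname{mad}(G)+O(r\log r/\log\log r)$. We derive both theorems from one short exchange lemma about maximum independent sets. The proof uses no fractional orientations, rounding or vertex weights. It also improves the error term to $7r$, which answers two questions of Chen, Mohar and Wu. A short additional argument improves 14 to 13.

## 1. Introduction

All graphs are finite and simple. An orientation is *proper* if adjacent vertices have different outdegrees. The *proper orientation number* $\vec\chi(G)$ is the least possible maximum outdegree of a proper orientation of $G$. We write $\operatorname{mad}(G)$ for the maximum average degree of a subgraph of $G$. Clearly $\vec\chi(G)\ge\frac12\operatorname{mad}(G)$.

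### Known results

The two main theorems of Chen, Mohar and Wu [3, Theorems 1.4 and 1.8] are the following.

- **(A)** Every planar graph $G$ satisfies $\vec\chi(G)\le14$.
- **(B)** Every graph $G$ of chromatic number $r$ satisfies $\vec\chi(G)\le\frac12\operatorname{mad}(G)+O\!\left(\frac{r\log r}{\log\log r}\right)$.

They also proved the tight bound $\lceil\frac12\operatorname{mad}(G)\rceil+3$ for bipartite graphs. They asked whether $\vec\chi(G)=O(\operatorname{mad}(G))$, and whether the error term in (B) can be made $O(r)$ [3, Questions 7.2 and 7.3].

Wang, Wang and Yu [7] proved the bound $\lceil\frac12\operatorname{mad}(G)\rceil+7$ for 3-colourable graphs, without fractional orientations. This gives 10 for 3-colourable planar graphs and 9 for outerplanar graphs. They also showed that the error term in (B) must be at least $\lfloor 5r/2\rfloor-2$. Wu and Lu [8] extended the method to graphs that split into three parts of bounded maximum degree, and deduced the bound $O(\sqrt{g+1})$ for graphs of genus $g$. There are planar graphs with $\vec\chi\ge10$ and outerplanar graphs with $\vec\chi\ge7$ [2].

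To my knowledge, (A) and (B) have not been improved, and their only proofs are those in [3].

### New results

**Theorem 1.** *Let $k\ge1$ and $r\ge2$ be integers, and let $G$ be an $r$-colourable graph with $\operatorname{mad}(G)\le2k$. Then*

- *(a) $\vec\chi(G)\le 3k+2r-3$;*
- *(b) $\vec\chi(G)\le k+7r-9$.*

For a planar graph we may take $k=3$ by Euler's formula, and $r=4$ by the Four Colour Theorem [1], which [3] also uses. Part (a) then gives exactly (A).

Taking $k=\lceil\frac12\operatorname{mad}(G)\rceil$ in part (b) gives
$$\vec\chi(G)\le\tfrac12\operatorname{mad}(G)+7\chi(G)-8$$
for every graph with an edge. This implies (B) and answers both questions above. By [7], the error term is optimal up to a constant factor.

The same lemmas give the following refinements, which are not needed for (A) or (B).

**Theorem 2.**

- *(a) If $G$ is bipartite, then $\vec\chi(G)\le\lceil\frac12\operatorname{mad}(G)\rceil+3$.*
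- *(b) If $G$ is $d$-degenerate, then $\vec\chi(G)\le 2d+2\chi(G)-2\le4d$. In particular, $\vec\chi(G)\le8$ if $G$ is outerplanar or, more generally, has treewidth at most 2.*
- *(c) If $G$ is planar, then $\vec\chi(G)\le13$.*

Part (a) is the bound from [3]. Parts (b) and (c) are new.

### Method and credit

The framework of Section 2 comes from [3]: fix a base orientation, and assign outdegrees from the largest value downwards. The sweep in Lemma 4 is essentially their gap-capping algorithm. Applying Hall's theorem to an extremal independent set is also their idea. The alternative "a vertex loses a neighbour or its gap decreases" appears in [8] for parts of bounded maximum degree.

The main new step is to order the troublesome vertices and choose a maximum independent set that comes as early as possible in this order. A vertex can then be delayed only by its *earlier* neighbours, so a single integer potential decreases in every round. This use of a vertex order is similar in spirit to work on sum colouring [4]. It replaces the fractional orientations, the rounding, the weighted Ore theorem, the iterated gap estimates and the separate planar case analysis of [3].

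The proof of Theorem 1 uses only two outside results.

- **Hall's theorem** [6]. A bipartite graph with sides $X$ and $Y$ has a matching covering $X$ if $|N(S)|\ge|S|$ for every $S\subseteq X$.
- **Hakimi's theorem** [5]. If $\operatorname{mad}(G)\le2k$ with $k$ an integer, then $G$ has an orientation with all outdegrees at most $k$. (This follows from Hall's theorem by matching each edge to one of $k$ copies of one of its ends.)

## 2. Orienting in rounds

Fix a proper colouring of $G$ with classes $V_1,\dots,V_r$, and an orientation $D$ with all outdegrees at most $k$. If $v\to u$ in $D$, call $u$ a *parent* of $v$ and $v$ a *child* of $u$. Thus every vertex has at most $k$ parents.

To prove $\vec\chi(G)\le L$, we build a new orientation in rounds numbered $L,L-1,\dots,0$. In round $j$ we *settle* an independent set of vertices: we orient all their remaining edges so that each of them has outdegree $j$. Edges between unsettled vertices stay unoriented. If every vertex is eventually settled, the result is a proper orientation with maximum outdegree at most $L$.

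From now on, the words *neighbour*, *parent* and *child* refer only to unsettled vertices.

At the start of round $j$, the *excess* of an unsettled vertex $v$ is
$$x(v)=\deg_G(v)-\#\{\text{edges already directed into }v\}-j .$$
After round 0 we use the same formula with $j=-1$. An unsettled vertex $v$ is *heavy* if $x(v)>0$, *tight* if $x(v)=0$, and *active* if it is heavy or tight.

**The rule for round $j$.** Choose an independent set $A$ of active vertices. Each $a\in A$ *spares* exactly $x(a)$ of its children and *hits* all its other neighbours. Direct the edge $av$ towards $v$ if $a$ hits $v$, and towards $a$ if $a$ spares $v$. This settles $a$ with outdegree exactly $j$.

We use two facts about this rule.

**(F1)** *If an unsettled vertex outside $A$ is hit $h$ times in a round, its excess changes by $1-h$. In particular, a vertex can become heavy only if it is tight and is not hit.*

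This is immediate from the definition of $x$.

**(F2)** *A tight vertex can be settled in any round, and it hits all its neighbours. If $j\ge k$, any active vertex can be settled in round $j$ so that it hits all its parents and any prescribed set of at most $j-k$ children.*

The first statement is clear. For the second, consider the $j+x(a)$ edges at an active vertex $a$ that are not yet directed into $a$. Only children are ever spared, so the edges already directed out of $a$ agree with $D$. These edges and the edges to parents of $a$ therefore number at most $k$ in total. Hence $a$ has at least $x(a)+j-k$ children, and it can spare $x(a)$ of them outside the prescribed set.

## 3. Three lemmas

**Lemma 3 (ordering).** *Every digraph has a vertex order in which each vertex $v$ has at most $2d^+(v)$ earlier neighbours. The same holds with $d^-$ in place of $d^+$.*

*Proof.* The indegrees and outdegrees have the same sum, so some vertex $v$ has $d^-(v)\le d^+(v)$. Put it last and order the other vertices by induction. For the second statement, reverse all arcs. ∎

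Let $p(v)$ denote the current number of parents of $v$.

**Lemma 4 (sweep).** *If $L-r+1\ge k$, the first $r$ rounds can be played so that afterwards, for each $i$, every heavy vertex $v\in V_i$ satisfies*
$$x(v)\le r-i\qquad\text{and}\qquad x(v)+p(v)\le k .$$
*In particular, $V_r$ then contains no heavy vertex.*

*Proof.* In the $i$th of these rounds, let $A$ be a maximal independent set of active vertices that contains all active vertices of $V_i$. Settle it in any way, using (F2).

Suppose $v\in V_i$ is heavy at the end. It was not active in the $i$th round, so $x(v)\le0$ just after that round. By (F1), $x(v)\le r-i$ at the end.

Now consider the last moment at which $x(v)\le 0$. At that moment $x(v)=0$, so $x(v)+p(v)\le k$. In every subsequent round $v$ is active, so it has a neighbour $a\in A$ by maximality. If $a$ hits $v$, then $x(v)$ does not increase. If $a$ spares $v$, then $a$ is a parent of $v$, so $p(v)$ decreases while $x(v)$ increases by at most one. In both cases $x(v)+p(v)$ does not increase. ∎

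Given a linear order of the heavy vertices, let $b(v)$ be the number of heavy neighbours of $v$ that precede $v$. When vertices are settled or stop being heavy, we keep the induced order on the rest.

**Lemma 5 (exchange).** *Suppose that at the start of round $j$ the heavy vertices are ordered so that each has at most $j-k-r+1$ earlier heavy children. Then round $j$ can be played so that*

- *(i) every active vertex is settled or hit, and hence no vertex becomes heavy;*
- *(ii) $x(v)+b(v)$ decreases for every vertex $v$ that remains heavy.*

*Proof.* Extend the order to all active vertices by putting the tight ones last. Let $A$ be an independent set of active vertices of maximum size. Subject to this, choose $A$ with the smallest sum of positions in the order.

If $S$ is a set of active vertices in $V_i\setminus A$, then $(A\setminus N(S))\cup S$ is independent, so $|N(S)\cap A|\ge|S|$. By Hall's theorem, the active vertices of $V_i\setminus A$ can be matched into $A$. Take one such matching for each $i$. Every active vertex outside $A$ now has a *partner* in $A$. Every $a\in A$ has at most $r-1$ partners, since it has none in its own colour class.

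Let each $a\in A$ hit all its partners and all its earlier active neighbours. This is possible by (F2). Indeed, a tight vertex hits all its neighbours, and for a heavy vertex we have prescribed at most $(r-1)+(j-k-r+1)=j-k$ children. This proves (i).

Let $v$ remain heavy. By (i), neither $x(v)$ nor $b(v)$ increases. If $v$ has an earlier neighbour in $A$, that neighbour was heavy and is now settled, so $b(v)$ decreases. Otherwise all neighbours of $v$ in $A$ come after $v$, and so they all hit $v$. There are at least two of them: if the partner $a$ of $v$ were the only one, then $(A\setminus\{a\})\cup\{v\}$ would contradict the choice of $A$. Hence $x(v)$ decreases by (F1). ∎

**Corollary 6.** *Suppose that at the start of some round $j$ the heavy vertices can be ordered so that each satisfies*
$$x(v)+b(v)\le j-k-r+2. \tag{$*$}$$
*Then $\vec\chi(G)\le L$.*

*Proof.* Heavy vertices have $x(v)\ge1$, so $(*)$ gives $b(v)\le j-k-r+1$, and Lemma 5 applies. After the round, $(*)$ holds with $j-1$ in place of $j$. Continue in this way through round 0. (When there are no heavy vertices, the hypothesis of Lemma 5 holds vacuously.)

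A vertex $v$ still unsettled at $j=-1$ would have $x(v)\ge1$ by the definition of excess. It would therefore be heavy, and $(*)$ would give $x(v)\le1-k-r<0$, a contradiction. So every vertex is settled. ∎

## 4. Proof of Theorem 1

**(a)** Let $L=3k+2r-3$, and play the first $r$ rounds as in Lemma 4. The next round is $j=L-r$, for which $j-k-r+2=2k-1$.

Apply Lemma 3 to the subdigraph of $D$ induced by the heavy vertices. This orders them so that $b(v)\le2p(v)$. Every heavy vertex then satisfies
$$x(v)+b(v)\le 2\bigl(x(v)+p(v)\bigr)-x(v)\le 2k-1,$$
and Corollary 6 applies. ∎

This completes the proof of (A).

**(b)** Let $L=k+7r-9$, and play the first $r$ rounds as in Lemma 4. We use $r-1$ more rounds to settle the heavy vertices that have many heavy children.

In the $i$th of these rounds, let $I$ be the set of heavy vertices in $V_i$ that have at least $r-1$ heavy children. Obtain $A$ by adding tight vertices to $I$, keeping the set independent, until no more can be added. By Lemma 4 and (F1), each $a\in I$ has
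$$x(a)\le(r-i)+(i-1)=r-1,$$
so we can let $a$ spare only heavy children. Every tight vertex outside $A$ has a neighbour in $A$ and is not spared, so it is hit. Thus no vertex becomes heavy in these rounds.

Let $v$ be heavy after these $r-1$ rounds. It was heavy throughout them, so $v\in V_i$ for some $i\le r-1$. Since $v$ was not put into $I$ in the $i$th round, and the set of heavy vertices only shrinks, $v$ has at most $r-2$ heavy children. Also $x(v)\le(r-i)+(r-1)\le2r-2$.

By the indegree version of Lemma 3, the heavy vertices can be ordered so that $b(v)\le2r-4$. Then $x(v)+b(v)\le4r-6$ for each of them. The next round is $j=L-(2r-1)=k+5r-8$, for which $j-k-r+2=4r-6$. Corollary 6 applies. ∎

This completes the proof of (B), with a linear error term.

## 5. Proof of Theorem 2

We may assume that $G$ has an edge. In each part we first play the $r$ rounds of Lemma 4. The right side of $(*)$ is then $L-k-2r+2$.

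**(a)** Take $k=\lceil\frac12\operatorname{mad}(G)\rceil$, $r=2$ and $L=k+3$. The right side of $(*)$ is 1. By Lemma 4, all heavy vertices lie in $V_1$ and have excess 1. Hence $x(v)+b(v)=1$ in any order, and Corollary 6 applies. ∎

**(b)** Order $V(G)$ so that every vertex has at most $d$ earlier neighbours, and let $D$ direct each edge towards its earlier end. Take $k=d$, $r=\chi(G)\le d+1$ and $L=2d+2r-2$. The right side of $(*)$ is $d$. Earlier neighbours are parents, so every heavy vertex satisfies $x(v)+b(v)\le x(v)+p(v)\le d$, and Corollary 6 applies. The last assertion holds because graphs of treewidth at most 2 are 2-degenerate. ∎

**(c)** Take $k=3$, $r=4$ and $L=13$. After the sweep, the next round is $j=9$.

Start with the graph induced by the heavy vertices. As long as possible, delete a vertex $v$ whose degree in the current graph is at most $4-x(v)$. Let $T$ be the set of deleted vertices and $S$ the set of remaining ones. For $v\in S$, the degrees in $D[S]$ satisfy
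$$d^+(v)\le p(v)\le3-x(v)\le2,\qquad d^-(v)\ge5-x(v)-d^+(v)\ge2 .$$
The indegrees and outdegrees have the same sum. Therefore every $v\in S$ has $d^+(v)=d^-(v)=2$ and $x(v)=1$.

No heavy vertex lies in $V_4$. Order the heavy vertices by listing $S\cap V_1$, then $S\cap V_2$, then $S\cap V_3$, and finally $T$ in reverse order of deletion. Each vertex of $S$ has at most two earlier heavy children. Each $v\in T$ has $x(v)+b(v)\le4$, and so $b(v)\le3$.

In round 9, Lemma 5 allows three earlier heavy children, so it applies. Afterwards the heavy vertices of $T$ have $x(v)+b(v)\le3$, and so $b(v)\le2$. In round 8, Lemma 5 allows two earlier heavy children, so it applies again. Afterwards the heavy vertices of $T$ have $x(v)+b(v)\le2$.

It remains to follow $S$ through these two rounds. By Lemma 5(i), its vertices have excess 1 as long as they stay heavy. By Lemma 5(ii), a vertex with $x(v)=1$ and $b(v)=0$ cannot stay heavy through a round. So no vertex of $S\cap V_1$ is heavy after round 9, and consequently no vertex of $S\cap V_2$ is heavy after round 8. The heavy vertices of $S\cap V_3$ then have $x(v)+b(v)=1$.

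Thus at the start of round 7, every heavy vertex satisfies $x(v)+b(v)\le2=7-k-r+2$. Corollary 6 gives $\vec\chi(G)\le13$. ∎

## References

1. K. Appel and W. Haken, *Every Planar Map is Four Colorable*, Contemp. Math. 98, Amer. Math. Soc., 1989.
2. J. Araujo, F. Havet, C. Linhares Sales and A. Silva, Proper orientation of cacti, *Theoret. Comput. Sci.* 639 (2016), 14–25.
3. Y. Chen, B. Mohar and H. Wu, Proper orientations and proper chromatic number, *J. Combin. Theory Ser. B* 161 (2023), 63–85.
4. H. Hajiabolhassan, M. L. Mehrabadi and R. Tusserkani, Minimal coloring and strength of graphs, *Discrete Math.* 215 (2000), 265–270.
5. S. L. Hakimi, On the degrees of the vertices of a directed graph, *J. Franklin Inst.* 279 (1965), 290–308.
6. P. Hall, On representatives of subsets, *J. London Math. Soc.* 10 (1935), 26–30.
7. L. Wang, X. Wang and G. Yu, New results on proper orientation number of graphs, arXiv:2604.14670 (2026).
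8. Q. Wu and Y. Lu, Bounded-defect proper orientations and graphs on surfaces, arXiv:2609.30315 (2026).
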